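\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GG}{\mathbb G}
\newcommand{\St}{\mathbb S}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
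\newcommand{\RR}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\LK}{\widehat L}

\title{Algebraic Models for $K(n)$-Local Modules at Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Franke's algebraic model describes the $E(n)$-local stable homotopy category when $2p-2>n^2+n$. We show that in the $K(n)$-local category the number $2p-2$ can be replaced by $2p^n-2$ after a finitely presented change of the ground ring. The resulting inequality holds for all primes and heights except $p=2$, $n\leq 2$. The model is the periodic derived category of smooth representations of an open subgroup of the Morava stabilizer group over a polynomial ring. It follows that smashing with a certain non-zero compact $K(n)$-local spectrum factors through an algebraic triangulated category. Moreover, at every prime and height, all Morava modules killed by the maximal ideal become realizable after tensoring with one fixed finite permutation module. For $p>n+1$ we also prove that the homotopy category of $K(n)$-local modules over the Thom spectrum $y(n)$ is algebraic.
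\end{abstract}
\maketitle

\section{Background and Introduction}

\subsection{Morava Modules}
Fix a prime $p$ and a height $n\geq1$. The basic invariant of a $K(n)$-local spectrum is its Morava module. This is a graded module over the coefficient ring $E_*$ of Lubin--Tate theory, with a semilinear action of the extended Morava stabilizer group $\GG$. One would like to know which Morava modules occur, and whether the homotopy category can be rebuilt from chain complexes of them.

\subsection{Algebraic Models at Large Primes}
For large primes both questions have good answers. Bousfield \cite{Bou} classified the $E(1)$-local spectra at odd primes. Franke \cite{Fra} proposed a derived category of periodic complexes as a model for the $E(n)$-local homotopy category whenever
$$2p-2>n^2+n.$$
This was proved by Pstr\k{a}gowski \cite{Pst} in a smaller range, and by Patchkoria and Pstr\k{a}gowski \cite{PP} in the full range. They obtain an equivalence of homotopy $j$-categories for $j=2p-2-n^2-n$. In the same range Barthel, Heard and Naumann \cite{BHN} realize all finitely generated Morava modules.

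The multiplicative question goes back to Ganter \cite{Gan}. She showed that for $n=1$ Franke's functor turns derived tensor products into smash products, although at $p=3$ it cannot do so associatively. Barthel, Schlank and Stapleton \cite{BSS} proved an asymptotic monoidal comparison at all heights, and Barkan \cite{Bar} gave a tensor triangulated equivalence for $2p-2>n^2+3n$.

None of these theorems applies once $n$ is large compared to $p$. Some restriction is necessary: at $p=2$ the $E(1)$-local and $K(1)$-local categories have no exotic models \cite{Roi,Ish}. There are algebraic module categories at small primes, such as that of $K(n)$ itself, but in passing to $K(n)$-modules one loses the action of the stabilizer group.

\subsection{Changing the Ground Ring}\label{idea}
The number $2p-2$ comes from the first $k$-invariant of the sphere. For Morava $K$-theory the corresponding number is $2p^n-2$, which is never smaller than $n^2+n$. This suggests applying Franke's method to modules over the residue field $K=E/\mm$, equipped with an action of an open subgroup of $\GG$.

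The difficulty is that a ring structure on $K$ involves infinitely many choices, and there is no reason for an open subgroup to respect them all. We therefore replace $K$ by a finitely presented approximation. Such an algebra descends to a finite Galois extension of the $K(n)$-local sphere. The price is $n$ extra polynomial generators in its homotopy. James periodicity lets us choose the approximation so that these generators commute coherently with a sufficiently large part of $K$.

\subsection{Introduction}
Let $k=\FF_{p^n}$ and $K_*=E_*/\mm=k[u^{\pm1}]$. For an open pro-$p$ subgroup $U$ of the small stabilizer group $\St\subset\GG$, let $\DD(U)$ be the derived $\infty$-category of $2$-periodic complexes of smooth representations of $U$ over $k[t_1,\dots,t_n]$. Equivalently, its objects are dg modules over $K_*[t_1,\dots,t_n]$ with a smooth linear $U$-action. Our main result is the following.

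\begin{Thm}\label{main}
For every prime $p$ and every $n\geq1$ there are an open normal pro-$p$ subgroup $U\subset\GG$, contained in $\St$, and a finitely presented $K(n)$-local $E^{hU}$-algebra $A$ with the following properties.
\begin{enumerate}
\item All $A$-modules are $K(n)$-local, and
$\pi_*(E\wedge_{E^{hU}}A)\cong K_*[t_1,\dots,t_n]$ with trivial $U$-action.
\item Assume that $(p,n)\neq(2,1),(2,2)$, and put $j=2p^n-2-n^2-n$. Then $j\geq2$, and there is an equivalence of homotopy $j$-categories
$$h_j\Mod_A\simeq h_j\DD(U).$$
It sends $A$ to $K_*[t_1,\dots,t_n]$, identifies $\pi_*(E\wedge_{E^{hU}}-)$ with homology, and induces an equivalence of triangulated categories.
\end{enumerate}
\end{Thm}

This has consequences for the category $\KK$ of $K(n)$-local spectra in which $A$ no longer appears.

\begin{Thm}\label{spectra}
Let $U$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For every graded $K_*$-module $M$ with a smooth linear $U$-action, $\Ind_U^\GG M$ is the Morava module of a spectrum. In particular, if $M$ is any graded $K_*$-module with a smooth semilinear $\GG$-action, then
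$$M\otimes\FF_p[\GG/U]$$
is the Morava module of a spectrum.
\item Assume that $(p,n)\neq(2,1),(2,2)$. There are a compact object $V\in\KK$ with Morava module $K_*\otimes\FF_p[\GG/U]$ and exact functors
$$\Ho(\KK)\stackrel{\Phi}{\longrightarrow}\Ho(\DD(U))\stackrel{\RR}{\longrightarrow}\Ho(\KK)$$
such that $\RR\circ\Phi\cong V\wedge-$. The Morava module of $\RR(M)$ is $\Ind_U^\GG H_*M$, and $\pi_*\RR(M)$ is the hypercohomology $H^{-*}(U;M)$.
\end{enumerate}
\end{Thm}

The point of the first statement is that one subgroup $U$ works for all $M$. By the second, the homotopy groups of $V\wedge X$ are, for every $X$, the hypercohomology of a periodic complex of representations.

In a linear range of primes no Galois extension is needed, and one can use the Thom spectrum $y(n)$ studied by Mahowald, Ravenel and Shick \cite{MRS} as ground ring.

\begin{Thm}\label{yn}
Assume that $n\leq2p-4$ and $n\neq p-1,p$. This holds whenever $p>n+1$. Then there is a dg algebra $A'$ over $\FF_p$ with
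$$h_j\Mod_{L_{K(n)}y(n)}\simeq h_j\Mod_{A'}\qquad\text{for }j=n(2p-3-n).$$
In particular, the homotopy category of $K(n)$-local $y(n)$-modules is equivalent as a triangulated category to the derived category of $A'$.
\end{Thm}

\begin{Rem}
The level $j$ in Theorem \ref{main} is within $n^2+n+1$ of the best possible. By Proposition \ref{bound}, the module category of a non-zero $K(n)$-local ring is never algebraic beyond level $2p^n-1$, and for a commutative ring never beyond level $2p-1$. So the exponential range requires a non-commutative ground ring, and our equivalences are not monoidal.

We do not obtain a model for $\KK$ itself. Our proof also gives no bound on the index of $U$, and it does not describe the algebra $A'$ explicitly.
\end{Rem}

The comparison of module categories in Section \ref{comparison} adapts the method of \cite{Pst,PP,Bar} to sheaves. The description of $K$ as a Thom spectrum over a torus is due to Hopkins and Lurie \cite{HL}. The new ingredients are the construction of $A$ and, for Theorem \ref{yn}, a factorization of $p$ in the center of $y(n)$. The latter is modelled on Angeltveit's relations in the Hochschild cohomology of Morava $K$-theory \cite{Ang}.

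\subsection{Plan}
Section \ref{recall} collects what we need about Galois descent and Thom spectra. Section \ref{comparison} proves the comparison theorem and uses no chromatic homotopy theory. In Section \ref{mono} we describe modules over monochromatic rings as sheaves, and we descend finitely presented algebras. In Section \ref{which} we choose the approximation to $K$. Section \ref{proofs} proves the three theorems. Its last subsection, on $y(n)$, is independent of Section \ref{which}.

\section{Notations and conventions}
We work with $\infty$-categories, and all spectra are $p$-local. Rings and algebras are $\mathbb E_1$, commutative rings are $\mathbb E_\infty$, and modules are left modules. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. The homotopy $j$-category $h_j\mathcal C$ is obtained by $(j-1)$-truncating all mapping spaces, so $h_1=\Ho$.

We write $S$ for the sphere and $\LK$ for $K(n)$-localization. The Lubin--Tate spectrum $E$ of the Honda formal group over $k$ has
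$$E_*=W(k)[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad |u|=2.$$
We put $u_0=p$ and $\mm=(u_0,\dots,u_{n-1})$. The Morava module of $X$ is $\pi_*\LK(E\wedge X)$. A group action is smooth if all stabilizers are open. For open $U\subset\GG$, the functor $\Ind_U^\GG$ is the right adjoint of restriction on $E_*$-modules with semilinear action. Throughout,
$$N=2p^n-2.$$

\section{Galois descent and Thom spectra}\label{recall}

\subsection{Galois Descent}\label{galois}
Let $U\subset\GG$ be open. We use the following known facts.
\begin{enumerate}
\item[(G1)] There is a contravariant functor $X\mapsto E(X)$ from finite smooth $U$-sets to $K(n)$-local commutative $E^{hU}$-algebras with $E(U/U')=E^{hU'}$. It satisfies
$$\LK(E(X)\wedge_{E^{hU}}E)\simeq E^X$$
naturally in $X$, and $\LK\colim_{U'}E^{hU'}\simeq E$ equivariantly \cite{DH}, \cite[5.4]{Rog}.
\item[(G2)] If $U'$ is open and normal in $U$, then $E^{hU}\to E^{hU'}$ is a $K(n)$-local Galois extension \cite[5.4]{Rog}. In particular, a $K(n)$-local $E^{hU'}$-module with a semilinear $U/U'$-action is the base change of its homotopy fixed points.
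\item[(G3)] The spectrum $\LK S$ lies in the thick subcategory generated by the $K(n)$-local $E$-modules \cite[10.10]{Mat}. Smashing with $E^{hU}$ and using $\LK(E^{hU}\wedge E)\simeq\prod_{\GG/U}E$ gives the same statement for $E^{hU}$ in the category of $E^{hU}$-modules.
\item[(G4)] If $U\subset\St$, then $E^{hU}$ is a commutative algebra over the spherical Witt vectors $S_W$ of $k$, compatibly with $W(k)\subset E_0$ \cite[5.4]{Rog}.
\item[(G5)] If $U$ has no element of order $p$, then $\operatorname{cd}_pU=n^2$ \cite{Laz,Ser}. This applies to all sufficiently small $U$. It applies to $\GG$ if neither $p$ nor $p-1$ divides $n$.
\end{enumerate}

\subsection{Thom Spectra}\label{thom}
Let $R$ be a commutative ring, $Y$ a pointed connected space and $f\colon Y\to B\Pic(R)$ a pointed map. The Thom spectrum $M(f)$ of $\Omega f$ is an $R$-algebra.

For an $R$-algebra $B$, the invertible $R$-modules equipped with a map to $B$ form a monoid in spaces. Let $P(B)$ be the classifying space of its group of units. There is a fibre sequence
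\begin{equation}\label{fibre}
GL_1B\longrightarrow\Omega P(B)\longrightarrow\Pic(R).
\end{equation}
By \cite[Section 3]{ACB}, the space of algebra maps $M(f)\to B$ is the space of pointed lifts of $f$ to $P(B)$.

\begin{Lem}\label{thomlemma}
\begin{enumerate}
\item If $Y$ is a finite complex, then $M(f)$ is a compact $R$-algebra.
\item The construction $M$ preserves filtered colimits and sends products of spaces over $B\Pic(R)$, formed using its multiplication, to smash products of $R$-algebras.
\item If multiplication of loops gives an equivalence $Z_1\times\dots\times Z_l\simeq\Omega Y$, then multiplication in $M(f)$ identifies it, as an $R$-module, with the smash product of the Thom spectra of the $Z_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
Invertible modules are compact, so $P$ preserves filtered colimits. The space of lifts over a finite complex is a finite limit, which proves (1). The other statements hold because the Thom spectrum is the colimit of a monoidal functor and the smash product preserves colimits in each variable.
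\end{proof}

\begin{Not}
Let $S[u^{\pm1}]=\bigvee_{i\in\ZZ}S^{2i}$ be the Thom spectrum associated with the map $S^1\to B\Pic(S)$ that classifies $S^2$. The unit $u\in E_2$ determines a ring map $S[u^{\pm1}]\to E$.

Let $J\subset\Omega S^3$ be the $N$-skeleton of the James construction on $S^2$. The unit $1-p$ determines a loop map $\Omega S^3\to B\Pic(S)$, and $y(n)$ is the Thom spectrum associated with its restriction to $J$.
\end{Not}

The ring map $y(n)\to H\FF_p$ is injective in homology, and bijective in degrees at most $N$. Therefore
\begin{equation}\label{ylow}
\pi_0y(n)=\FF_p,\qquad\pi_iy(n)=0\quad\text{for }i<0\text{ and for }0<i<N.
\end{equation}
For odd $p$ the image in the dual Steenrod algebra is generated by $\xi_1,\dots,\xi_n$ and $\tau_0,\dots,\tau_{n-1}$. The Adams spectral sequences of $y(n)$ and $BP\wedge y(n)$ then give the following (see \cite{MRS}).
\begin{enumerate}
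\item[(Y1)] $\pi_Ny(n)=\FF_p$, and $\pi_iy(n)=0$ for $N<i<2N$.
\item[(Y2)] $BP_*y(n)$ is a free module over $BP_*/(p,v_1,\dots,v_{n-1})$. Its quotient by $(v_n,v_{n+1},\dots)$ is a polynomial ring $\FF_p[x_1,\dots,x_n]$ with $|x_i|=2p^i-2$.
\end{enumerate}

\section{Comparing module categories}\label{comparison}
In this section $U$ is any profinite group.

\subsection{Sheaves of Spectra}
Let $\Sh(U)$ be the category of hypercomplete sheaves of spectra on the site of finite smooth $U$-sets (see \cite[Sections 2 and 4.1]{CM}). Write $\Gamma$ for global sections. The stalk functor
$$x^*X=\colim_{U'}X(U/U')$$
is conservative, symmetric monoidal and $t$-exact. We write $\pi_*X$ for $\pi_*x^*X$ with its smooth $U$-action. The right adjoint $x_*$ sends a spectrum $Y$ to the sheaf $Z\mapsto Y^Z$. The group $\pi_*x_*Y$ consists of the locally constant functions $U\to\pi_*Y$, so $x_*$ is $t$-exact too. We also write $x_*$ for this coinduction of graded modules.

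For a graded ring $\Lambda$ with smooth $U$-action, let $\Mod_U(\Lambda)$ be the abelian category of graded $\Lambda$-modules with smooth semilinear action. Its injective objects are the retracts of the objects $x_*Q$, where $Q$ is an injective graded $\Lambda$-module.

\begin{Lem}\label{dimension}
Let $\operatorname{cd}_pU\leq c$, and let $\Lambda$ be a left noetherian graded $\FF_p$-algebra with smooth $U$-action. If $M\in\Mod_U(\Lambda)$ is finitely generated and has projective dimension at most $e$ over $\Lambda$, then $\Ext^s(M,-)=0$ in $\Mod_U(\Lambda)$ for $s>c+e$.

In particular, if $\Lambda$ has graded global dimension at most $e$, then every object of $\Mod_U(\Lambda)$ has injective dimension at most $c+e$.
\end{Lem}
\begin{proof}
The shifts of the modules $\Lambda\otimes\ZZ[U/U']$ generate $\Mod_U(\Lambda)$. Choose a resolution $P_\bullet\to M$ by finite sums of them. Then $\Hom_\Lambda(P_\bullet,-)$ takes values in complexes of smooth $U$-modules, and
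$$\Hom_\Lambda(P_\bullet,x_*Q)\cong x_*\Hom_\Lambda(P_\bullet,Q).$$
So the derived functors of $\Hom_\Lambda(M,-)$ on $\Mod_U(\Lambda)$ are the $\Ext^b_\Lambda(M,-)$, and injectives are sent to $U$-acyclic modules. The spectral sequence
$$H^a(U;\Ext^b_\Lambda(M,-))\Longrightarrow\Ext^{a+b}(M,-)$$
proves the first claim. The second follows from Baer's criterion, applied to quotients of the generators.
\end{proof}

\subsection{Postnikov Filtrations}
Consider filtered objects $W=(\cdots\to W^{s+1}\to W^s\to\cdots)$ of $\Sh(U)$, with the Day convolution product. Call $W$ connective if every $W^s$ is $s$-connective. This defines a $t$-structure, compatible with the product, for which
$$(\tau_{<r}W)^s=\tau_{<s+r}W^s.$$
Its heart consists of the graded smooth $U$-modules. We write $\pi_0^\heartsuit W$ for the zeroth homotopy object.

\begin{Not}
For $X\in\Sh(U)$, put $\nu X=(\tau_{\geq s}X)_{s\in\ZZ}$. Put $\nu_rX=\tau_{<r}\nu X$ for $r\geq1$, and $\nu_\infty X=\nu X$. Let $S_r$ be the filtered spectrum that is $S$ for $-r<s\leq0$ and zero otherwise, with its standard commutative algebra structure.
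\end{Not}

The functor $\nu$ is the connective cover of the constant filtration. So it is lax symmetric monoidal, and it is right adjoint to the colimit functor on connective objects. We have $\colim\nu X=X$ and $\pi_0^\heartsuit\nu X=\pi_*X$. Directly from the definitions,
\begin{equation}\label{shift}
\tau_{\geq r}\nu X\simeq\Sigma^r\nu(\Sigma^{-r}X),\qquad\nu_rX\simeq S_r\wedge\nu X.
\end{equation}
The functors $\nu_r$ preserve those cofibre sequences that are short exact on $\pi_*$.

\begin{Lem}\label{formal}
Let $q\geq1$, and let $C=\bigvee_{w\in\ZZ}C_w$ be a graded ring spectrum with $\pi_iC_w=0$ for all $i<w+q$ except $i=w$. Let $C^{\mathrm{fil}}$ be the constant sheaf of filtered rings $(\bigvee_{w\geq s}C_w)_s$. Suppose that $\OO$ is a ring in $\Sh(U)$ with a ring map $C\to\Gamma\OO$ that induces bijections $\pi_wC_w\to\pi_w\OO$ for all $w$. Then
$$\tau_{<q}C^{\mathrm{fil}}\simeq\nu_q\OO$$
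as filtered rings.
\end{Lem}
\begin{proof}
The filtered ring $C^{\mathrm{fil}}$ is connective and has colimit $C$. By adjunction we get a ring map $C^{\mathrm{fil}}\to\nu\OO$. For $s\leq i<s+q$, the $i$th homotopy group of $\bigvee_{w\geq s}C_w$ is $\pi_iC_i$, and this maps bijectively to $\pi_i\OO$.
\end{proof}

\subsection{The Comparison Theorem}

\begin{Thm}\label{compare}
Let $\OO$ and $\OO'$ be rings in $\Sh(U)$ with an equivalence of filtered rings $\nu_q\OO\simeq\nu_q\OO'$, where $1\leq q<\infty$. Use it to identify $\Lambda=\pi_*\OO$ with $\pi_*\OO'$. Assume that all objects of $\Mod_U(\Lambda)$ have injective dimension at most $d$.
\begin{enumerate}
\item If $d\leq q+1$, the same objects of $\Mod_U(\Lambda)$ occur as the homotopy of $\OO$-modules and of $\OO'$-modules.
\item If $d<q$, there is an equivalence $h_{q-d}\Mod_\OO\simeq h_{q-d}\Mod_{\OO'}$ that commutes with $\pi_*$ and sends $\OO$ to $\OO'$.
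\end{enumerate}
\end{Thm}
\begin{proof}
Put $\BB=\nu\OO$ and $\BB_r=\nu_r\OO$. For $1\leq r\leq\infty$, let $\PP_r$ be the category of connective $\BB_r$-modules $W$ such that $\BB_1\wedge_{\BB_r}W$ lies in the heart. That object is then $\pi_0^\heartsuit W$. By \eqref{shift} we have $\nu_rX=\BB_r\wedge_\BB\nu X$, so $\nu_r$ maps $\Mod_\OO$ to $\PP_r$.

The category $\PP_q$ depends only on $\BB_q$. It is therefore enough to show that $\nu_q$ is essentially surjective for $d\leq q+1$, and fully faithful on homotopy $(q-d)$-categories for $d<q$.

\emph{Step 1: injective modules.} Let $Q$ be an injective graded $\Lambda$-module, and let $I_Q$ be the $x^*\OO$-module representing $\Hom_\Lambda(\pi_*(-),Q)$. Call an $\OO$-module $I$ injective if it is a retract of some $x_*I_Q$. Then $[X,I]=\Hom(\pi_*X,\pi_*I)$. Since idempotents split, every injective object of $\Mod_U(\Lambda)$ is the homotopy of an injective module.

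We claim that for $W\in\PP_r$ and injective $I$,
\begin{equation}\label{inj}
\map_{\BB_r}(W,\nu_rI)\text{ is connective, with }\pi_0=\Hom(\pi_0^\heartsuit W,\pi_*I).
\end{equation}
By adjunction and the $t$-exactness of $x_*$, we may assume that $U$ is trivial and $I=I_Q$. Then $\nu_rI$ is the limit of its Postnikov tower. The layers are $\Sigma^iQ_i$ for $0\leq i<r$, where $Q_i$ is a regrading of $Q$ placed in the heart. We have
$$\map_{\BB_r}(W,Q_i)\simeq\map_{\BB_1}(\pi_0^\heartsuit W,Q_i).$$
A free resolution of $\pi_0^\heartsuit W$ shows that the homotopy groups of this spectrum are the groups $\Ext^*_\Lambda(\pi_0^\heartsuit W,Q_i)$. These are concentrated in degree zero, and \eqref{inj} follows.

\emph{Step 2: morphisms.} Suppose that $\pi_*Y$ has injective dimension at most $e$. Then $\map_\BB(\nu X,\nu Y)$ is $(-e)$-connective for all $X$. Indeed, if $e=0$ then $Y$ is injective and \eqref{inj} applies. Otherwise choose a map $Y\to I$ to an injective module that is a monomorphism on $\pi_*$. If $Y'$ is its cofibre, then $\nu Y\to\nu I\to\nu Y'$ is a cofibre sequence, and we conclude by induction.

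By \eqref{shift} there is a fibre sequence
$$\Sigma^q\map_\BB(\nu X,\nu\Sigma^{-q}Y)\longrightarrow\map_\BB(\nu X,\nu Y)\longrightarrow\map_{\BB_q}(\nu_qX,\nu_qY).$$
Its first term is $(q-e)$-connective. By adjunction, the underlying space of the middle term is $\Map_\OO(X,Y)$. Hence
$$\pi_i\Map_\OO(X,Y)\longrightarrow\pi_i\Map_{\BB_q}(\nu_qX,\nu_qY)$$
is bijective for $i<q-e$ and surjective for $i\leq q-e$. This proves full faithfulness. It also shows that every map $\nu_qX\to\nu_qY$ lifts if $e\leq q$.

\emph{Step 3: objects.} Let $W\in\PP_q$. We use induction on the injective dimension $e\leq q+1$ of $\pi_0^\heartsuit W$. Choose a monomorphism $\pi_0^\heartsuit W\to\pi_*I$ with $I$ injective, taking an isomorphism if $e=0$. By \eqref{inj} it comes from a map $W\to\nu_qI$. The cofibre $W'$ lies in $\PP_q$.

If $e=0$, then $\BB_1\wedge_{\BB_q}W'=0$. Since $\BB_q$ has a finite filtration with $\BB_1$-modules as layers, $W'=0$.

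If $e>0$, then $W'\simeq\nu_qY'$ by induction, and $\pi_*Y'$ has injective dimension at most $e-1\leq q$. By Step 2 the map $\nu_qI\to\nu_qY'$ lifts to a map $I\to Y'$. This is surjective on $\pi_*$, so its fibre $Y$ satisfies $\nu_qY\simeq W$.
\end{proof}

The following standard observation takes care of the triangulations (compare \cite{BM}).

\begin{Lem}\label{triang}
For stable $\infty$-categories $\mathcal C$ and $\mathcal C'$, an equivalence $F\colon h_2\mathcal C\to h_2\mathcal C'$ induces an equivalence of triangulated categories.
\end{Lem}
\begin{proof}
The formula $[\Sigma X,W]=\pi_1(\Map(X,W),0)$ provides a natural isomorphism $F\Sigma\cong\Sigma F$. Threefold Toda brackets, viewed as subsets of these fundamental groups, are defined in $h_2$, so $F$ preserves them.

Consider a sequence $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$. With a suitable sign convention, it is distinguished if and only if it induces long exact sequences on all $[T,-]$ and $\operatorname{id}_{\Sigma X}\in\langle h,g,f\rangle$. Indeed, cofibre sequences have both properties. Conversely, the second property supplies a map from the cofibre sequence of $f$ to the given sequence that is the identity on $X$ and $Y$. By the first property and the five lemma it is an isomorphism. Both properties are preserved by $F$.
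\end{proof}

\section{Monochromatic rings}\label{mono}

\subsection{Modules as Sheaves}
\begin{Def}
A ring $B$ is \emph{monochromatic} if it is $E$-local and $K(i)_*B=0$ for $0\leq i<n$.
\end{Def}

We use two facts from \cite[Section 7]{HS}. An $E$-local spectrum that is $K(i)$-acyclic for all $i<n$ is a filtered colimit of finite spectra of type at least $n$. The smash product of an $E$-local spectrum with a finite spectrum of type $n$ is $K(n)$-local.

By the first fact, an $E$-local ring $B$ is monochromatic if and only if its unit factors through a finite spectrum $F$ of type $n$. Every $B$-module $M$ is then a retract of $F\wedge M$. It is $E$-local, because $E$-localization is smashing. So \emph{all modules over a monochromatic ring are $K(n)$-local}. Note also that any ring receiving a map from a monochromatic ring is monochromatic.

\begin{Prop}\label{sheaves}
Let $U\subset\GG$ be open and let $A$ be a monochromatic $E^{hU}$-algebra. For an $A$-module $M$, put
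$$\widetilde M(X)=E(X)\wedge_{E^{hU}}M.$$
Then $\widetilde M$ lies in $\Sh(U)$ and has stalk $E\wedge_{E^{hU}}M$. The functor $M\mapsto\widetilde M$ is an equivalence $\Mod_A\simeq\Mod_{\widetilde A}$.
\end{Prop}
\begin{proof}
Smash products in this proof are taken over $E^{hU}$. Those involving $M$ are $A$-modules and hence $K(n)$-local. So (G1) identifies the stalk.

For an $E^{hU}$-module $P$, consider the presheaf $X\mapsto E(X)\wedge P\wedge M$. It depends exactly on $P$. If $P$ is an $E$-module, then by (G1) it is $x_*(P\wedge M)$, which is a hypercomplete sheaf. By (G3) it is also a hypercomplete sheaf for $P=E^{hU}$.

The functor $M\mapsto\widetilde M$ preserves colimits of presheaves, and hence colimits in $\Sh(U)$. The map $\map_A(M,M')\to\map_{\widetilde A}(\widetilde M,\widetilde M')$ is an equivalence for $M=A$, and therefore for all $M$.

It remains to show that the right adjoint $\Gamma$ is conservative. Let $\mathcal M$ be an $\widetilde A$-module with $\Gamma\mathcal M=0$, and let $U'$ be open and normal in $U$. Then $\mathcal M(U/U')$ is a $K(n)$-local $E^{hU'}$-module with a semilinear $U/U'$-action. Its homotopy fixed points are $\Gamma\mathcal M=0$. By (G2) it vanishes, so $\mathcal M=0$.
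\end{proof}

\subsection{Finitely Presented Algebras}
\begin{Lem}\label{colimit}
Let $(B_\alpha)$ be a filtered diagram of $K(n)$-local rings such that $B=\LK\colim B_\alpha$ is monochromatic. Then $B_\alpha$ is monochromatic for large $\alpha$, and $\colim B_\alpha\to B$ is an equivalence.
\end{Lem}
\begin{proof}
Factor the unit as $S\xrightarrow{\eta}F\xrightarrow{g}B$ with $F$ finite of type $n$. For every finite $F'$ of type $n$ we have $F'\wedge B\simeq\colim F'\wedge B_\alpha$. Taking for $F'$ the dual $DF$, we lift $g$ to a map $g_\alpha\colon F\to B_\alpha$. The element $b=g_\alpha\eta\in\pi_0B_\alpha$ maps to $1\in\pi_0B$.

Now take for $F'$ the ring $F\wedge DF$. After increasing $\alpha$, the image of $b$ in $\pi_0(F'\wedge B_\alpha)$ is $1$. So left multiplication $\lambda\colon B_\alpha\to B_\alpha$ by $b$ becomes an equivalence after smashing with $F'$. As $B_\alpha$ is $K(n)$-local, $\lambda$ is an equivalence.

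The unit of $B_\alpha$ is $\lambda^{-1}g_\alpha\eta$, so $B_\alpha$ is monochromatic. The colimit is a $B_\alpha$-module and therefore already $K(n)$-local.
\end{proof}

\begin{Def}
For a $K(n)$-local commutative ring $R$, let $\Alg(R)$ be the category of $K(n)$-local $R$-algebras. We call its compact objects \emph{finitely presented}.
\end{Def}

The forgetful functor $\Alg(R)\to\KK$ is conservative and preserves filtered colimits. So the finitely presented algebras are generated under finite colimits and retracts by the free algebras on localizations of finite spectra of type $n$.

\begin{Prop}\label{descend}
Let $A_E$ be a monochromatic $E$-algebra that is compact among all $E$-algebras. Let $C_0$ be a compact ring and $C_0\to A_E$ a ring map. Then for all sufficiently small open $U\subset\GG$ there is a monochromatic, finitely presented $E^{hU}$-algebra $A$ with
$$E\wedge_{E^{hU}}A\simeq A_E,$$
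such that $C_0\to A_E$ lifts to a ring map $C_0\to A$.
\end{Prop}
\begin{proof}
We first show that $A_E$ is compact in $\Alg(E)$. Let $B$ be the colimit of a filtered diagram $(B_\alpha)$ in $\Alg(E)$. If $B$ is not monochromatic, then $A_E$ maps neither to $B$ nor to any $B_\alpha$. If $B$ is monochromatic, then by Lemma \ref{colimit} it is also the colimit among all $E$-algebras. In both cases $\Map(A_E,B)=\colim\Map(A_E,B_\alpha)$.

Next, base change preserves compact objects and finite colimits. So we have a functor
$$\colim_U\Alg(E^{hU})^\omega\longrightarrow\Alg(E)^\omega$$
between categories of compact objects, and it preserves finite colimits. It is fully faithful, since for compact $P,P'\in\Alg(E^{hU})$ fact (G1) gives
$$\Map\bigl(P,\LK(E\wedge_{E^{hU}}P')\bigr)\simeq\colim_{U'\subset U}\Map\bigl(P,\LK(E^{hU'}\wedge_{E^{hU}}P')\bigr).$$
Its source is idempotent complete, being a filtered colimit of idempotent complete $\infty$-categories \cite[7.3.5.16]{HA}. Its image contains the free algebras mentioned above. Hence it is an equivalence.

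Thus, for some $U$, the algebra $A_E$ is the localized base change of a finitely presented $A_U\in\Alg(E^{hU})$. Let $A_{U'}$ be the localized base change of $A_U$ to $E^{hU'}$. By Lemma \ref{colimit}, $A_{U'}$ is monochromatic for small $U'$, and $A_E=\colim A_{U'}$ as rings. Since $C_0$ is compact, its map to $A_E$ lifts to $A_{U'}$ for small $U'$.
\end{proof}

\section{Which ground ring?}\label{which}

\subsection{A Form of Morava $K$-Theory}
\begin{Lem}\label{K}
There are an $E$-algebra $K$ with $\pi_*K=K_*$ and a ring map $y(n)\to K$.
\end{Lem}
\begin{proof}
Let $\mu=k^\times\subset\St$ and $E'=E^{h\mu}$. The order of $\mu$ is prime to $p$, so $\pi_*E'=E_*^\mu$. For this proof we may choose $u$ and the $u_i$ to be eigenvectors of $\mu$. The character of $u$ is faithful. So $E_*$ is free over $\pi_*E'$ on $1,u,\dots,u^{p^n-2}$, and there are integers $a_i$ such that the elements $u_iu^{a_i}$ are invariant. They form a regular sequence in $\pi_*E'$, with quotient $k[u^{\pm(p^n-1)}]$.

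The quotient of an even commutative ring by a regular sequence admits an algebra structure \cite[Section 3]{Ang}. So there is an $E'$-algebra $K'$ with this quotient as its homotopy. Put $K=E\wedge_{E'}K'$.

To get a ring map $y(n)\to K'$, we lift $J\to B\Pic(S)$ to $P(K')$ cell by cell. By \eqref{fibre}, the lift exists on the $2$-cell because $1-p$ maps to $1\in\pi_0K'$. For a cell of dimension $i$ with $2<i\leq N$, the obstruction lies in $\pi_{i-2}K'$, which is zero.
\end{proof}

\begin{Con}\label{Ar}
We now take $R=E$ in Section \ref{thom}. The map $GL_1E\to GL_1K$ is surjective on all homotopy groups, and these are concentrated in even degrees. By \eqref{fibre},
$$\pi_2P(K)=1+\mm,\qquad\pi_{2i+1}P(K)=0\quad\text{for }i\geq1.$$
Put $Y_r=(\CP^r)^n$ for $1\leq r\leq\infty$. As $Y_\infty$ has only even cells, there is a map $Y_\infty\to P(K)$ that is given on the $2$-cells by $1+u_0,\dots,1+u_{n-1}$. Let $f$ be its composite with $P(K)\to B\Pic(E)$, and define
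$$A_r=M(f|_{Y_r}).$$
\end{Con}

The Thom spectrum of the circle classified by $1+u_i$ is $E/u_i$. By Lemma \ref{thomlemma}(3),
$$A_\infty\simeq E/u_0\wedge_E\dots\wedge_EE/u_{n-1}$$
as $E$-modules. So the algebra map $A_\infty\to K$ given by the construction is an equivalence, and $K=\colim_{r<\infty}A_r$.

For finite $m$, the fibre of $Y_m\to Y_\infty$ is $F_m=(S^{2m+1})^n$. By James' theorem, $\Sigma^\infty_+\Omega F_m$ is the smash product of $n$ free rings on generators $t_i$ of degree $2m$. We denote it by $S[t_1,\dots,t_n]$. The inclusion of the fibre induces a ring map $S[t_1,\dots,t_n]\to A_m$. Multiplication of loops gives an equivalence $(S^1)^n\times\Omega F_m\simeq\Omega Y_m$. By Lemma \ref{thomlemma}(3) again,
\begin{equation}\label{basis}
\pi_*A_m\text{ is a free $K_*$-module on the monomials in }t_1,\dots,t_n.
\end{equation}
As an $E$-module, $A_m$ is a wedge of suspensions of $K$. Hence $A_m$ is monochromatic. By Lemma \ref{thomlemma}(1) it is a compact $E$-algebra.

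\subsection{James Periodicity}
\begin{Prop}\label{james}
There are an integer $m\geq1$ and a ring map
$$C_0=y(n)\wedge S[u^{\pm1}]\wedge S[t_1,\dots,t_n]\longrightarrow A_m$$
that sends $u$ and the $t_i$ to the classes of the same name. The ring $C_0$ is compact.
\end{Prop}
\begin{proof}
By Lemma \ref{thomlemma}(1) the ring $y(n)$ is compact. So the map $y(n)\to K$ of Lemma \ref{K} lifts to $A_r$ for some finite $r$.

The fibration $\CP^m\to\CP^\infty$ is the sphere bundle of $m+1$ copies of the tautological line bundle. The group $J(\CP^r)$ of stable fibre homotopy classes of sphere bundles is finite \cite{Ati}. Choose $m>r$ such that its order divides $m+1$. Then our sphere bundle is stably fibre homotopy trivial over $\CP^r$. The dimension $2m+1$ of the fibre exceeds $2r+1$, so it is fibre homotopy trivial there.

Taking the $n$-fold product, we get a pointed map
$$Y_r\times F_m\longrightarrow Y_m$$
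over $Y_\infty$, where the source maps to $Y_\infty$ through $Y_r$. We may assume that it restricts to the inclusion of the fibre on $F_m$. By Lemma \ref{thomlemma}(2) it induces a map of $E$-algebras
$$A_r\wedge S[t_1,\dots,t_n]\longrightarrow A_m.$$
We compose this with the ring map $y(n)\wedge S[u^{\pm1}]\to A_r\wedge E\to A_r$.

Finally, $C_0$ is a Thom spectrum associated with the finite complex $J\times S^1\times F_m$, so it is compact.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{The Equivalence}
\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{descend} to the map $C_0\to A_m$ of Proposition \ref{james}. Choose $U$ normal in $\GG$, contained in $\St$, pro-$p$ and torsion-free. We obtain a monochromatic, finitely presented $E^{hU}$-algebra $A$ with a ring map $C_0\to A$. By (G4) this map extends to
$$C=S_W\wedge C_0\longrightarrow A.$$
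Put $\OO=\widetilde A$. By Proposition \ref{sheaves} we have $\Mod_A\simeq\Mod_\OO$ and $x^*\OO\simeq A_m$.

Let $T=S_W\wedge y(n)$. By \eqref{ylow}, $\pi_0T=k$, and $\pi_iT=0$ for all other $i<N$. Give $C$ a grading in which $T$ has weight $0$, $u$ has weight $2$, and each $t_i$ has weight $2m$. Then $C_w$ is a wedge of copies of $\Sigma^wT$, one for each monomial of degree $w$ in $u^{\pm1},t_1,\dots,t_n$. By \eqref{basis}, the map $\pi_wC_w\to\pi_w\OO$ is bijective.

Let $\OO'$ be the constant sheaf on the ring
$$Hk\wedge S[u^{\pm1}]\wedge S[t_1,\dots,t_n].$$
This ring is the dg algebra $\Lambda=K_*[t_1,\dots,t_n]$ with zero differential. The truncation $T\to Hk$ gives a ring map $C\to\Gamma\OO'$, and $\pi_wC_w\to\pi_w\OO'$ is again bijective. Applying Lemma \ref{formal} twice, we get
\begin{equation}\label{span}
\nu_N\OO\simeq\tau_{<N}C^{\mathrm{fil}}\simeq\nu_N\OO'.
\end{equation}
In particular, $\pi_*\OO\cong\Lambda$ as $K_*$-algebras, with trivial $U$-action. Replacing $t_i$ by $u^{-m}t_i$ puts the generators in degree zero. This proves (1).

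Hypercomplete sheaves of $Hk$-modules form the derived $\infty$-category of smooth $k$-representations of $U$ \cite[Section 2.1.2]{SAG}. Hence $\Mod_{\OO'}=\DD(U)$. The graded ring $\Lambda$ has global dimension $n$. By (G5) and Lemma \ref{dimension}, all objects of $\Mod_U(\Lambda)$ have injective dimension at most $d=n^2+n$.

The number $N-d$ is $0$ for $(p,n)=(2,1)$ and $(2,2)$, and at least $2$ in all other cases. So (2) follows from \eqref{span}, Theorem \ref{compare}(2) and Lemma \ref{triang}.
\end{proof}

\subsection{Realizing Morava Modules}
\begin{proof}[Proof of Theorem \ref{spectra}]
Let $X$ be an $A$-module. Then $E\wedge X$ is an $A$-module, hence $K(n)$-local. By (G1),
$$E\wedge X\simeq\LK(E\wedge E^{hU})\wedge_{E^{hU}}X\simeq\prod_{\GG/U}E\wedge_{E^{hU}}X.$$
The group $\GG$ permutes the factors transitively. The projection to the factor of the trivial coset is the canonical $U$-equivariant map of $E$-modules. So the Morava module of $X$ is
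\begin{equation}\label{induced}
\Ind_U^\GG\pi_*(E\wedge_{E^{hU}}X).
\end{equation}

Let $M$ be as in (1). Regard it as an object of $\DD(U)$ with zero differential, on which the $t_i$ act by zero. The inequality $n^2+n\leq N+1$ holds for all $p$ and $n$. So by \eqref{span} and Theorem \ref{compare}(1), there is an $A$-module $X$ with $\pi_*(E\wedge_{E^{hU}}X)\cong M$. By \eqref{induced} its Morava module is $\Ind_U^\GG M$. If the action on $M$ extends to $\GG$, this is $M\otimes\FF_p[\GG/U]$. This proves (1).

For (2), let $V$ be the $A$-module obtained from $M=K_*$. Its Morava module is finite in each degree, so $V$ is compact in $\KK$ by \cite[8.5]{HS}. Let $\Phi$ be the functor $V\wedge-\colon\Ho(\KK)\to\Ho(\Mod_A)$ followed by the equivalence of Theorem \ref{main}. Let $\RR$ be the inverse equivalence followed by the forgetful functor. Both functors are exact, and $\RR\circ\Phi\cong V\wedge-$.

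The Morava module of $\RR(M)$ is given by \eqref{induced}. Since $A$ corresponds to $\Lambda$, we have $\pi_*\RR(M)\cong[\Lambda,M]_*=H^{-*}(U;M)$.
\end{proof}

\subsection{Upper Bounds for the Level}
\begin{Prop}\label{bound}
Let $B\neq0$ be a $K(n)$-local ring. Suppose that the homotopy $j$-category of $K(n)$-local $B$-modules is equivalent to that of a $\ZZ$-linear stable $\infty$-category. Then $j\leq2p^n-1$. If $B$ is commutative, then $j\leq2p-1$.
\end{Prop}
\begin{proof}
We may assume $j\geq2$. For every $K(n)$-local $B$-module $M$, the $(j-1)$-truncation of $\Omega^\infty\Sigma M=\Map_B(B,\Sigma M)$ is a product of Eilenberg--Mac\,Lane spaces. So if $a\in\pi_0M$ has order $p$, the map $a\colon S^1\to\Omega^\infty\Sigma M$ extends over the $j$-skeleton of $B\ZZ/p$. Let $x$ generate $H^1(B\ZZ/p;\FF_p)$.

Take $M=K(n)\wedge B$ and $a=1$. The unit $K(n)\to M$ is a split inclusion of spectra. So $x$ survives in the Atiyah--Hirzebruch spectral sequence for the $K(n)$-cohomology of the $j$-skeleton. But up to a unit its first differential is $v_n(\beta x)^{p^n}$, which is non-zero if $j\geq2p^n$.

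If $B$ is commutative, it has a ring map to the height $n$ Lubin--Tate spectrum $E(L)$ of an algebraically closed field $L$ \cite[Theorem D]{BSY}. Take $M=E(L)/p$ and $a=1$. By the Gysin sequence, the first differential on $x$ is the leading term of the $p$-series modulo $p$. This is $v_1(\beta x)^p$, which is non-zero if $j\geq2p$.
\end{proof}

\subsection{The Spectrum $y(n)$}
From now on $p$ and $n$ are as in Theorem \ref{yn}. In particular $p$ is odd, and $\operatorname{cd}_p\GG=n^2$ by (G5). We abbreviate $y(n)$ to $y$ and put
$$q=2n(p-1).$$
By (Y2), the $E$-localization of $y$ is monochromatic and hence equal to $\LK y$. Proposition \ref{sheaves} identifies its modules with the modules over the ring $\OO\in\Sh(\GG)$ given by $\OO(X)=E(X)\wedge y$. Put $\Lambda=\pi_*\OO=E_*y$.

We will show that $\nu_q\OO$ is $\FF_p$-linear and then extend it to a sheaf of dg algebras.

\begin{Lem}\label{ydim}
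The ring $\Lambda$ is even and noetherian, of graded global dimension at most $n$. The ring $\Lambda\otimes_{\FF_p}\Lambda^{op}$ is noetherian, and $\Lambda$ has projective dimension at most $n+1$ over it.
\end{Lem}
\begin{proof}
Lift the generators $x_i$ of (Y2) to $BP_*y$. The ordered monomials in these lifts form a basis over the central subring $\FF_p[v_n,v_{n+1},\dots]$. Filter $BP_*y$ increasingly by the degree of these monomials. The $v_i$ have positive degree, so the associated graded ring is polynomial on the $x_i$ over that subring.

Thus $\Lambda=E_*\otimes_{BP_*}BP_*y$ has an exhaustive filtration, bounded below, with associated graded ring $K_*[x_1,\dots,x_n]$. All the assertions hold for this ring, since it is smooth of dimension $n+1$ over $\FF_p$ and $K_*$ is a graded field. Noetherianity and upper bounds on projective dimension pass from the associated graded ring to $\Lambda$.
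\end{proof}

\begin{Lem}\label{center}
Let $Z$ be the ring of endomorphisms of $y$ as a $y$-bimodule. There are $v\in\pi_NZ$ and $e_i\in\pi_{-2p^i}Z$ for $0\leq i<n$ such that
$$p=v\,e_0^{p-1}\cdots e_{n-1}^{p-1}\quad\text{in }\pi_0Z.$$
Each $e_i$ is null as a map of spectra.
\end{Lem}
\begin{proof}
The map $J\to B\Pic(S)$ classifies a local system of presentable categories whose fibre is the category of spectra. Its colimit is the category of $y$-modules \cite[Section 7]{CCRY}. The ring $Z$ is the endomorphism ring of the identity functor of this colimit. It is therefore the limit over $J$ of the endomorphism rings of the structure functors, each of which is the endomorphism ring of a free $y$-module of rank one. This gives a multiplicative spectral sequence
$$H^s(J;\pi_ty)\Longrightarrow\pi_{t-s}Z.$$

The cohomology of $J$ is a truncated divided power algebra,
$$H^*(J;\FF_p)=\FF_p[e_0,\dots,e_{n-1}]/(e_0^p,\dots,e_{n-1}^p),\qquad e_i\in H^{2p^i}.$$
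Let $v$ generate $H^0(J;\pi_Ny)$. Differentials on $v$ and on the $e_i$ land in groups $H^s(J;\pi_ty)$ with $s$ even, $t$ odd and $t<2N$. These vanish by \eqref{ylow} and (Y1), so the classes lift to $\pi_*Z$.

The only non-zero groups in total degree zero are $H^0(J;\pi_0y)=\FF_p$ and $H^N(J;\pi_Ny)=\FF_p$. The second is generated by $ve_0^{p-1}\cdots e_{n-1}^{p-1}$. So $p$ is an integer multiple of this product, and we absorb the integer into $v$.

As a map of left modules, $e_i$ is an element of $\pi_{-2p^i}y=0$.
\end{proof}

Let $D=\nu H\FF_p$ and $D_r=\nu_rH\FF_p=H\FF_p\wedge S_r$.

\begin{Prop}\label{linear}
The $S_q$-algebra $\nu_q\OO$ admits the structure of a $D_q$-algebra.
\end{Prop}
\begin{proof}
Let $g\colon X\to Y$ be a map of $\OO$-bimodules with even homotopy, and suppose that $g$ is zero on $\pi_*$. Since $Y$ is even, $\nu_2Y$ lies in the heart. So the map $\nu X\to\nu_2Y$ of $\nu\OO$-bimodules is null, and $\nu g$ lifts to $\tau_{\geq2}\nu Y$. By \eqref{shift}, it follows that $\tau_{\geq r}\nu g$ lifts to $\tau_{\geq r+2}\nu Y$ for every even $r\geq0$.

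By Lemma \ref{center}, the bimodule map $p\colon\OO\to\OO$ is a composite of $n(p-1)$ such maps and one further map. Hence $p\colon\nu\OO\to\nu\OO$ lifts to $\tau_{\geq q}\nu\OO$ as a map of bimodules.

Let $\mathfrak z$ be the $\mathbb E_2$-ring of bimodule endomorphisms of $\nu_q\OO$, formed in $S_q$-modules. Since $\nu_q\OO=S_q\wedge\nu\OO$, it is the spectrum of $\nu\OO$-bimodule maps $\nu\OO\to\nu_q\OO$. We have just shown that $p=0$ in $\pi_0\mathfrak z$.

By the Hopkins--Mahowald theorem, $H\FF_p$ is the free $\mathbb E_2$-ring with a nullhomotopy of $p$ \cite[Section 5.1]{ACB}. So there is an $\mathbb E_2$-map $H\FF_p\to\mathfrak z$. By the universal property of the center \cite[Section 5.3.1]{HA}, it makes $\nu_q\OO$ an algebra over $H\FF_p\wedge S_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yn}]
We use the $\mathbb E_1$-version of the obstruction theory of \cite{PV} in the category of connective filtered objects of $\Sh(\GG)$, with the shift algebra $D$. Its hypotheses hold. Postnikov towers converge because $\operatorname{cd}_p\GG$ is finite \cite[Section 2]{CM}. The connective $D$-modules are generated by the regradings of the free modules on finite $\GG$-sets, and these are flat.

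The theory says the following. Let $\BB'_r$ be a connective $D_r$-algebra with $D_1\wedge_{D_r}\BB'_r\simeq\Lambda$. Then $\BB'_r$ lifts to a connective $D_{r+1}$-algebra if a certain class in
$$\Ext^{r+2}(L,\Lambda\langle r\rangle),\qquad L=\ker(\Lambda\otimes_{\FF_p}\Lambda\to\Lambda),$$
vanishes. Here $\langle r\rangle$ is a regrading, and $\Ext$ is taken in $\Mod_\GG(\Lambda\otimes_{\FF_p}\Lambda^{op})$.

By Lemma \ref{ydim}, the bimodule $L$ is finitely generated of projective dimension at most $n$. By Lemma \ref{dimension} the obstruction group vanishes for $r+2>n^2+n$. Now
$$j=q-(n^2+n)=n(2p-3-n)\geq2,$$
so the group vanishes for all $r\geq q$.

Start from $\BB'_q=\nu_q\OO$, with the structure given by Proposition \ref{linear}. We obtain a tower of algebras $\BB'_r$. Its limit $\BB'$ is a connective $D$-algebra with $\tau_{<q}\BB'\simeq\nu_q\OO$, and $S_1\wedge\BB'$ lies in the heart. The last condition says that each map $(\BB')^{s+1}\to(\BB')^s$ is an $(s+1)$-connective cover. So $\BB'=\nu\OO'$ for the sheaf of $H\FF_p$-algebras $\OO'=\colim\BB'$.

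Thus $\nu_q\OO\simeq\nu_q\OO'$. By Lemmas \ref{ydim} and \ref{dimension}, Theorem \ref{compare} applies with $d=n^2+n$. It gives
$$h_j\Mod_{\LK y}\simeq h_j\Mod_\OO\simeq h_j\Mod_{\OO'}.$$
By Lemma \ref{triang} this induces an equivalence of triangulated categories. It sends the compact generator $\LK y$ to $\OO'$, so $\OO'$ is a compact generator too. By \cite{SS}, $\Mod_{\OO'}$ is the category of modules over the $H\FF_p$-algebra $A'=\Gamma\OO'$, and by \cite{Shi} this is a dg algebra over $\FF_p$.
\end{proof}

\begin{thebibliography}{CCRY}
\bibitem[ACB]{ACB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019).
\bibitem[Ang]{Ang} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008).
\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961).
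\bibitem[Bar]{Bar} S. Barkan, \emph{Chromatic homotopy is monoidally algebraic at large primes}, arXiv:2304.14457.
\bibitem[BHN]{BHN} T. Barthel, D. Heard and N. Naumann, \emph{On conjectures of Hovey--Strickland and Chai}, arXiv:2007.11552.
\bibitem[BSS]{BSS} T. Barthel, T. Schlank and N. Stapleton, \emph{Chromatic homotopy theory is asymptotically algebraic}, Invent. Math. 220 (2020).
\bibitem[BM]{BM} H.-J. Baues and F. Muro, \emph{Cohomologically triangulated categories I}, J. K-Theory 1 (2008).
\bibitem[Bou]{Bou} A. K. Bousfield, \emph{On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math. 107 (1985).
\bibitem[BSY]{BSY} R. Burklund, T. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.
\bibitem[CCRY]{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).
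\bibitem[DH]{DH} E. Devinatz and M. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).
\bibitem[Fra]{Fra} J. Franke, \emph{Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, preprint, 1996.
\bibitem[Gan]{Gan} N. Ganter, \emph{Smash products of $E(1)$-local spectra at an odd prime}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 48 (2007).
\bibitem[HL]{HL} M. Hopkins and J. Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, 2017.
\bibitem[HS]{HS} M. Hovey and N. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.
\bibitem[Ish]{Ish} J. Ishak, \emph{Rigidity of the $K(1)$-local stable homotopy category}, Homology Homotopy Appl. 21 (2019).
\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
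\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem[MRS]{MRS} M. Mahowald, D. Ravenel and P. Shick, \emph{The triple loop space approach to the telescope conjecture}, Contemp. Math. 271 (2001).
\bibitem[Mat]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).
\bibitem[PP]{PP} I. Patchkoria and P. Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.
\bibitem[Pst]{Pst} P. Pstr\k{a}gowski, \emph{Chromatic homotopy theory is algebraic when $p>n^2+n+1$}, Adv. Math. 391 (2021).
\bibitem[PV]{PV} P. Pstr\k{a}gowski and P. VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, arXiv:1904.08881.
\bibitem[Rog]{Rog} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no. 898.
\bibitem[Roi]{Roi} C. Roitzheim, \emph{Rigidity and exotic models for the $K$-local stable homotopy category}, Geom. Topol. 11 (2007).
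\bibitem[SS]{SS} S. Schwede and B. Shipley, \emph{Stable model categories are categories of modules}, Topology 42 (2003).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology 3 (1965).
\bibitem[Shi]{Shi} B. Shipley, \emph{$H\ZZ$-algebra spectra are differential graded algebras}, Amer. J. Math. 129 (2007).
\end{thebibliography}
\end{document}
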